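\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\mr}{\mathrm}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ii}{\mathrm{in}}
\newcommand{\oo}{\mathrm{out}}
\newcommand{\flip}{\mathrm{flip}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\dd}{\partial}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{proposition}[remark]{Proposition}
\newtheorem{thm}[remark]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[remark]{Example}

\title[Combinatorial 2d HTQFT from the sign of a permutation]{Combinatorial 2d HTQFT on the flip complex from the sign of a permutation}
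\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Beck, Losev and Mnev, a cyclic $A_\infty$ algebra defines a cochain $Z$ on the flip complex of a surface which respects gluing and satisfies $(\delta+Q)Z=0$. We give a short proof over any field, with all signs.

The proof rests on one rule. An ordered list of diagonals triangulating a rooted polygon determines a permutation of the corners off the root, and the sign of this permutation orients the associahedron. The signs in the $A_\infty$ relations and in the cyclicity condition are then read off by counting inversions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The decompositions $\alpha$ of an oriented surface into polygons, with a fixed set of vertices, label the cells $e_\alpha$ of a CW complex $\Xi_\flip$, the ``flip complex.'' Each cell is a product of associahedra, one for each polygon. Let $V$ be a cyclic $A_\infty$ algebra with differential $Q$, pairing $g$ and cyclic operations $c_3,c_4,\ldots$ Beck, Losev and Mnev \cite{BLM} define a higher topological quantum field theory (HTQFT) by the state sum
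\begin{equation}\label{intro Z}
Z(e_\alpha)=\Big\langle \bigotimes_{\mr{polygons}\;p} c_{|p|},\ \bigotimes_{\mr{edges}\setminus\{\text{in-edges}\}} g^{-1}\Big\rangle ,
\end{equation}
where $|p|$ is the number of sides of $p$. Their main theorem \cite[Theorem 4.7]{BLM} says that $Z$ takes gluing of cobordisms to composition of linear maps, and that
\begin{equation}\label{intro main eq}
(\delta+Q)Z=0.
\end{equation}

The reason for (\ref{intro main eq}) goes back to Kontsevich \cite{Kontsevich}: both $\delta Z$ and $QZ$ are sums over the ways to add one diagonal to $\alpha$. This is the argument of \cite{BLM}. It is given there without orienting the cells and without specifying the signs of the terms, and in characteristic $2$ nothing more is needed. Over $\RR$ or $\CC$, the default fields of \cite{BLM}, formula (\ref{intro Z}) is so far defined only up to sign, and the work lies in showing that the two sums cancel term by term.

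For ribbon graphs this work is usually done with a calculus of graph orientations \cite{PS,CV,Igusa}. For graphs with legs and open field theories see \cite{Costello,HL,WW}. To obtain a statement about cellular cochains of $\Xi_\flip$, one must also compare these orientations with those of the associahedra, cf. \cite[Section 2]{Igusa}.

We replace all of this by one rule. Number the corners of a polygon $0,\ldots,n$. In a triangulation, the side $(0,n)$ and each diagonal is the base $(i,k)$ of exactly one triangle $i<j<k$. Call $j$ its \emph{apex}. Then:
\begin{center}
\emph{the associahedron is oriented by the sign of the list of apexes.}
\end{center}
The table shows what the rule replaces.

\medskip
\begin{center}
\begin{tabular}{p{2.8cm}|p{4.6cm}|p{3.8cm}}
\textbf{Step} & \textbf{Earlier treatments} & \textbf{Here}\\ \hline\hline
orientation is consistent & transport along flips and Mac Lane's coherence \cite{MS} & a flip is a transposition\\ \hline
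sign of a facet & determinants in Loday's realization \cite{Mazuir} & one count of inversions\\ \hline
sign of a rotation & cyclic structure on the $A_\infty$ operad \cite{GK,AT} & sign of one cycle\\ \hline
sign of the state sum & a basis of $V$, a graph orientation and two auxiliary signs \cite{Igusa} & only the Koszul rule\\
\end{tabular}
\end{center}
\medskip

\subsection{Main results}
\begin{enumerate}[(i)]
\item The apex rule orients the associahedra. Its facet signs are those of the $A_\infty$ relations, and its rotation signs are those of cyclicity -- Proposition \ref{prop: apex}.
\item With this orientation, (\ref{intro Z}) is a well-defined cochain, respects gluing and satisfies (\ref{intro main eq}) -- Theorem \ref{thm: main}. The field is arbitrary, $Q$ may be nonzero, the surface may have boundary, and a polygon may be glued to itself.
\end{enumerate}

The theorem is due to \cite{BLM}, and the values of the signs in (i) are classical. The last step of our proof is the Leibniz rule argument of \cite{Kontsevich,BLM}, and we do not claim to shorten that argument modulo $2$. The simplification is in the complete proof, signs included. It uses no graph orientations, suspensions, operads or coordinates on associahedra. The only result we quote is the one underlying the definition of $\Xi_\flip$: the associahedron is a simple polytope.

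\section{Orienting the associahedron}

\subsection{Rooted polygons}
Let $p$ be an oriented polygon with $n+1\geq 3$ sides, one of which is chosen as the \emph{root} $\rho$. Number the corners $0,\ldots,n$ counterclockwise so that $\rho=(0,n)$. The root is side number $0$, and $(i-1,i)$ is side number $i$.

The diagonals of $p$ are the pairs $d=(r,r+s)$ with
\begin{equation}\label{rst}
r+s+t=n,\qquad r,t\geq 0,\qquad 2\leq s\leq n-1.
\end{equation}
Such a diagonal cuts $p$ into two rooted polygons: the outer one $p'$, with root $\rho$, and the inner one $p''$, with corners $r,\ldots,r+s$ and root $d$.

The associahedron $K_p$ is a simple convex polytope of dimension $n-2$ whose faces are the sets of noncrossing diagonals of $p$, ordered by reverse inclusion \cite{Lee}. Thus its vertices are triangulations, its edges are flips, and the facet labeled by $d$ is combinatorially $K_{p'}\times K_{p''}$.

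Let $d_1,\ldots,d_{n-2}$ be the diagonals of a triangulation, in some order. The outward conormals of the corresponding facets form a basis of covectors. They define an orientation of $K_p$, which we denote $[d_1,\ldots,d_{n-2}]$; a point is oriented positively. The same notation makes sense at a vertex of any simple polytope and has two evident properties.
\begin{enumerate}[(A)]
\item The orientation is reversed by exchanging two entries, and by flipping one entry. Indeed, on the edge of the flip the old and the new conormal have opposite signs, and the other conormals vanish.
\item The boundary orientation (outward normal first) of the facet $d_1$ is obtained by deleting the first entry. The product orientation is obtained by concatenating lists.
\end{enumerate}
By (B) and induction on dimension, these symbols are respected by face-preserving homeomorphisms, in particular by the identification of a facet with $K_{p'}\times K_{p''}$.

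\subsection{The apex rule}
Fix a triangulation of $p$. If $e=(i,k)$ is one of its diagonals or the root, there is a unique triangle $(i,j,k)$ with $i<j<k$. Set $a(e)=j$. Each of the numbers $1,\ldots,n-1$ is an apex exactly once, as one sees inductively by removing the triangle at the root.

For a word $w$ of distinct integers, let $\sgn(w)$ be $-1$ to the number of its inversions. We orient $K_p$ by
\begin{equation}\label{apex rule}
o_p=\sgn\big(a(d_1),\ldots,a(d_{n-2}),a(\rho)\big)\cdot[d_1,\ldots,d_{n-2}].
\end{equation}

\begin{proposition}\label{prop: apex}\leavevmode
\begin{enumerate}[(i)]
\item The orientation $o_p$ depends neither on the triangulation nor on the order of its diagonals.
\item With all associahedra oriented by (\ref{apex rule}),
\begin{equation}\label{boundary K}
\dd K_p=\sum_{d}(-1)^{r+st}\,K_{p'}\times K_{p''}.
\end{equation}
\item Moving the root to the next side multiplies $o_p$ by $(-1)^n$.
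\end{enumerate}
\end{proposition}

\begin{proof}
(i) Reordering the diagonals changes both factors of (\ref{apex rule}) by the same sign. Consider a flip in a quadrilateral $i<j<k<l$. The apexes of its diagonal and of its base $(i,l)$ are $j,k$ when the diagonal is $(i,k)$, and $k,j$ when the diagonal is $(j,l)$. The other apexes do not change. So the word changes by a transposition, and by (A) both factors change sign. Any two vertices of $K_p$ are joined by a path of edges, which proves (i).

(ii) Take a triangulation containing $d$. List $d$ first, then the $r+t-1$ diagonals inside $p'$, then those inside $p''$. The words of $p$, $p'$, $p''$ have the form
\[
w=(a(d),u,v,a(\rho)),\qquad w'=(u,a(\rho)),\qquad w''=(v,a(d)),
\]
where we keep the labels of the corners of $p$. By (B), the coefficient of $K_{p'}\times K_{p''}$ in $\dd K_p$ is $\sgn(w)\,\sgn(w')\,\sgn(w'')$.

We turn $w$ into the concatenation $w'w''$ by exchanging its first and last letters and then moving $a(\rho)$ past $u$. This takes $r+t$ transpositions. The word $w''$ consists of the $s-1$ letters $r+1,\ldots,r+s-1$, and $w'$ has $t$ letters larger than these and $r$ letters smaller. So there are $(s-1)t$ inversions between $w'$ and $w''$. The total is $r+t+(s-1)t=r+st$.

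(iii) Use the diagonals $(0,2),\ldots,(0,n-1)$, in this order. Their word is $(1,\ldots,n-1)$. When side number $1$ becomes the root, these diagonals are renamed $(1,n),\ldots,(n-2,n)$, and their word is $(2,\ldots,n-1,1)$. Its sign is $(-1)^n$.
\end{proof}

\begin{example}\label{ex: square}
For a square, the diagonals $(0,2)$ and $(1,3)$ have words $12$ and $21$. So $\dd K_p$ is the first triangulation minus the second.

For a pentagon, start from the list $(0,2),(0,3)$ and flip the first and second entries alternately. The words are
\[
123,\quad 213,\quad 231,\quad 321,\quad 312,\quad 213.
\]
After five flips we are back at the initial triangulation, with its two diagonals exchanged.
\end{example}

\begin{remark}
The apex is the usual left-to-right label of a node of the dual binary tree. It indexes the coordinates of Loday's realization \cite{Loday}; for its behavior under flips, cf. \cite{LP}. The closest precedent for (\ref{apex rule}) is the ``standard orientation'' of binary trees of Markl and Shnider \cite[Section 3]{MS}, which is defined by sign changes along a path of flips. Formula (\ref{apex rule}) gives an orientation of this kind in closed form, so there is no coherence to check.
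\end{remark}

\section{HTQFT on the flip complex}

Fix a field $\kk$. Tensor products of maps follow the Koszul rule. For a map $f$ of complexes we write $Q(f)=Q\circ f-(-1)^{|f|}f\circ Q$; this operation is a derivation of both $\circ$ and $\otimes$. For a finite set $S$, the space $V^{\otimes S}$ has one factor $V$ for each element of $S$, different orderings of $S$ being identified by the Koszul rule.

\subsection{Local data}
A cyclic $A_\infty$ algebra is a finite-dimensional $\ZZ$-graded space $V$ with maps $m_n\colon V^{\otimes n}\ra V$ of degree $2-n$ and a nondegenerate graded symmetric pairing $g$ of degree $0$, subject to two conditions.

First, $Q=m_1$ squares to zero, and for $n\geq 2$
\begin{equation}\label{A infty}
Q(m_n)=-\sum(-1)^{r+st}\,m_{r+1+t}\circ(\id^{\otimes r}\otimes m_s\otimes\id^{\otimes t}),
\end{equation}
with the sum over (\ref{rst}).\footnote{These are the standard signs \cite{Keller}, and they agree with the relations displayed for $n\leq 3$ in \cite[Section 4.1]{BLM}. A convention which rescales the operations $m_n$, $n\geq 3$, by signs is accommodated by rescaling the orientations $o_p$ by the same signs.}
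Second, the operations $c_{n+1}=g\circ(\id\otimes m_n)$, $n\geq 1$, satisfy
\begin{equation}\label{cyclicity}
c_{n+1}(x_1,\ldots,x_n,x_0)=(-1)^{n+|x_0|(|x_1|+\cdots+|x_n|)}\,c_{n+1}(x_0,\ldots,x_n).
\end{equation}
For $n=1$ this says that $Q(g)=0$. Hence the inverse pairing $g^{-1}\in V\otimes V$, defined by $(\id\otimes g)(g^{-1}\otimes x)=x$, is $Q$-closed. It is also graded symmetric and of degree $0$.

For a rooted polygon $p$ with $n+1$ sides, the numbering of the sides turns $c_{n+1}$ into a functional
\[
c_p\colon V^{\otimes\,\mr{sides}(p)}\ra\kk,\qquad |c_p|=-\dim K_p .
\]
Condition (\ref{cyclicity}) says that moving the root to the next side multiplies $c_p$ by $(-1)^n$. Next, apply $g\circ(\id\otimes -)$ to (\ref{A infty}) and substitute $m_s=(\id\otimes c_{s+1})\circ(g^{-1}\otimes\id^{\otimes s})$. Since $c_{p'}\circ(\id\otimes c_{p''})=c_{p'}\otimes c_{p''}$, we obtain
\begin{equation}\label{Q c_p}
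Q(c_p)=-\sum_d(-1)^{r+st}\,\langle c_{p'}\otimes c_{p''},\,g^{-1}\rangle,
\end{equation}
where $g^{-1}$ is inserted in the two sides lying along $d$.

\subsection{Flip complex}
Let $\Sigma$ be a compact oriented surface whose boundary circles are divided into ``in'' and ``out.'' Let $P\subset\Sigma$ be a finite set meeting every boundary circle. A polygonal decomposition $\alpha$ presents $\Sigma$ as the result of gluing polygons $p_1,\ldots,p_N$, each with at least three sides, so that the set of vertices is $P$. Sides, corners and diagonals always refer to the polygons \emph{before} gluing. We write $S(\alpha)$ for the set of all sides. A bulk edge carries two sides and a boundary edge carries one.

The complex $\Xi_\flip$ has a cell $e_\alpha$ for each decomposition, up to orientation-preserving homeomorphisms fixing $P$ and $\dd\Sigma$.\footnote{If $\Sigma$ has a closed component, $\alpha$ may have automorphisms. Chains are then understood in the orbi-cellular sense: they are generated by oriented cells up to isomorphism, and reversing the orientation changes the sign. Our formula for $Z$ is invariant under isomorphisms, so this case needs no separate treatment.}
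The cell is parametrized by $K_{p_1}\times\cdots\times K_{p_N}$. The facet labeled by a diagonal $d$ of $p_i$ parametrizes the cell of the decomposition $\alpha\cup d$.

Choose an order of the polygons and a root in each, and give $e_\alpha$ the orientation $o_{p_1}\times\cdots\times o_{p_N}$. Order the polygons of $\alpha\cup d$ by putting $p_i',p_i''$ in place of $p_i$. Then (\ref{boundary K}) and the formula for the boundary of a product give
\begin{equation}\label{boundary e}
\dd e_\alpha=\sum_{i}\ \sum_{d\subset p_i}\epsilon_i\,(-1)^{r+st}\,e_{\alpha\cup d},\qquad \epsilon_i=(-1)^{\sum_{j<i}\dim K_{p_j}}.
\end{equation}

\subsection{Partition function}
The spaces of states are $\HH_\ii=V^{\otimes\{\text{in-edges}\}}$ and $\HH_\oo=V^{\otimes\{\text{out-edges}\}}$. Define
\[
\Gamma_\alpha\colon\HH_\ii\ra V^{\otimes S(\alpha)}\otimes\HH_\oo
\]
edge by edge:
\begin{itemize}
\item an in-edge passes its factor of $\HH_\ii$ to the side lying on it;
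\item a bulk edge inserts $g^{-1}$ in its two sides;
\item an out-edge inserts $g^{-1}$ in its side and its factor of $\HH_\oo$.
\end{itemize}
Since $g^{-1}$ is even, graded symmetric and closed, $\Gamma_\alpha$ is a chain map of degree $0$ that requires no ordering or direction of the edges. The precise meaning of (\ref{intro Z}) is
\begin{equation}\label{Z}
Z(e_\alpha)=(c_{p_1}\otimes\cdots\otimes c_{p_N}\otimes\id)\circ\Gamma_\alpha\quad\in\Hom(\HH_\ii,\HH_\oo).
\end{equation}
As in \cite{BLM}, we set $(\delta Z)(e)=Z(\dd e)$ and $(QZ)(e)=Q(Z(e))$.

\begin{thm}[Beck--Losev--Mnev]\label{thm: main}
Formula (\ref{Z}) defines a cellular cochain on $\Xi_\flip$, independent of the roots and of the order of the polygons. It has the following properties.
\begin{enumerate}[(i)]
\item Let $(\Sigma,\alpha)$ be obtained by gluing the out-boundary of $(\Sigma',\alpha')$ to the in-boundary of $(\Sigma'',\alpha'')$, matching vertices and edges. Orient $e_\alpha$ as $e_{\alpha''}\times e_{\alpha'}$. Then
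\[
Z(e_\alpha)=Z(e_{\alpha''})\circ Z(e_{\alpha'}).
\]
\item $(\delta+Q)Z=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Moving the root of $p$ changes $o_p$ and $c_p$ by the same sign, by Proposition \ref{prop: apex}(iii) and (\ref{cyclicity}). Exchanging two consecutive polygons $p,q$ multiplies both the orientation of $e_\alpha$ and the right hand side of (\ref{Z}) by $(-1)^{\dim K_p\dim K_q}$. So $Z$ is well defined.

(i) A glued edge receives one $g^{-1}$ from $\alpha'$ and none from $\alpha''$. Hence $\Gamma_\alpha=(\id\otimes\Gamma_{\alpha''})\circ\Gamma_{\alpha'}$. Let $c'$ and $c''$ be the tensor products of the functionals $c_p$ over $\alpha'$ and $\alpha''$. Since $\Gamma_{\alpha''}$ is even,
\[
(c''\otimes\id)\circ\Gamma_{\alpha''}\circ(c'\otimes\id)\circ\Gamma_{\alpha'}=(c''\otimes c'\otimes\id)\circ\Gamma_\alpha .
\]

(ii) Since $\Gamma_\alpha$ is a chain map, the Leibniz rule, (\ref{Q c_p}) and (\ref{boundary e}) give, in this order,
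\begin{align*}
Q(Z(e_\alpha))&=\sum_i\epsilon_i\,(c_{p_1}\otimes\cdots\otimes Q(c_{p_i})\otimes\cdots\otimes c_{p_N}\otimes\id)\circ\Gamma_\alpha\\
&=-\sum_i\ \sum_{d\subset p_i}\epsilon_i\,(-1)^{r+st}\,Z(e_{\alpha\cup d})\ =\ -Z(\dd e_\alpha).\qedhere
\end{align*}
\end{proof}

\begin{example}
Suppose that $\alpha$ consists of triangles and one rooted square. By Example \ref{ex: square}, part (ii) reads
\[
Z(e_{\alpha\cup(1,3)})-Z(e_{\alpha\cup(0,2)})=Q(Z(e_\alpha)).
\]
So a flip changes the partition function by a $Q$-exact term.
\end{example}

\begin{remark}
The $A_\infty$ relation is used only in its rooted form (\ref{A infty}), and cyclicity for $n\geq 2$ is used only to show that $Z$ is well defined. We never have to check that the right hand side of (\ref{Q c_p}) is cyclically symmetric, or that a formal differential on trees or graphs squares to zero.
\end{remark}

\begin{remark}
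The proof involves no division, so it applies to a free module $V$ of finite rank over any commutative ring, with $g$ a perfect pairing. It also applies to a cyclic $A_\infty$ category with finite-dimensional morphism spaces. One labels the points of $P$ by objects, and adding a diagonal creates no new vertex to label.
\end{remark}

\begin{remark}
In the secondary polytope theory of \cite[Section 6]{BLM}, the agreement between (\ref{boundary K}) and (\ref{Q c_p}) is the defining axiom of the local algebra. No analog of Proposition \ref{prop: apex} is needed there, and closedness is just the Leibniz rule computation in (ii).
\end{remark}

\begin{thebibliography}{99}

\bibitem{AT} L. Amorim, J. Tu, \emph{Tensor product of cyclic $A_\infty$-algebras and their Kontsevich classes}, arXiv:1311.4073.

\bibitem{BLM} J. Beck, A. Losev, P. Mnev, \emph{Combinatorial 2d higher topological quantum field theory from a local cyclic $A_\infty$ algebra}, arXiv:2402.04468.

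\bibitem{CV} J. Conant, K. Vogtmann, \emph{On a theorem of Kontsevich}, Algebr. Geom. Topol. 3 (2003), 1167--1224.

\bibitem{Costello} K. Costello, \emph{Topological conformal field theories and Calabi--Yau categories}, Adv. Math. 210 (2007), 165--214.

\bibitem{GK} E. Getzler, M. Kapranov, \emph{Cyclic operads and cyclic homology}, in: Geometry, Topology and Physics for Raoul Bott, International Press, 1995, 167--201.

\bibitem{HL} A. Hamilton, A. Lazarev, \emph{Characteristic classes of $A_\infty$-algebras}, arXiv:math/0608395.

\bibitem{Igusa} K. Igusa, \emph{Graph cohomology and Kontsevich cycles}, arXiv:math/0303157.

\bibitem{Keller} B. Keller, \emph{Introduction to $A$-infinity algebras and modules}, Homology Homotopy Appl. 3 (2001), 1--35.

\bibitem{Kontsevich} M. Kontsevich, \emph{Feynman diagrams and low-dimensional topology}, in: First European Congress of Mathematics, Vol. II, Progr. Math. 120, Birkh\"auser, 1994, 97--121.

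\bibitem{LP} C. Lange, V. Pilaud, \emph{Associahedra via spines}, arXiv:1307.4391.

\bibitem{Lee} C. W. Lee, \emph{The associahedron and triangulations of the $n$-gon}, European J. Combin. 10 (1989), 551--560.

\bibitem{Loday} J.-L. Loday, \emph{Realization of the Stasheff polytope}, Arch. Math. 83 (2004), 267--278.

\bibitem{MS} M. Markl, S. Shnider, \emph{Associahedra, cellular $W$-construction and products of $A_\infty$-algebras}, arXiv:math/0312277.

\bibitem{Mazuir} T. Mazuir, \emph{Higher algebra of $A_\infty$ and $\Omega BAs$-algebras in Morse theory I}, arXiv:2102.06654.

\bibitem{PS} M. Penkava, A. Schwarz, \emph{$A_\infty$ algebras and the cohomology of moduli spaces}, arXiv:hep-th/9408064.

\bibitem{WW} N. Wahl, C. Westerland, \emph{Hochschild homology of structured algebras}, arXiv:1110.0651.

\end{thebibliography}

\end{document}
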